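\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claimA}{Claim A}
\newtheorem*{claimB}{Claim B}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\sig}{sig}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Proximity Theorems for Matroid Bases\\ under Several Group Labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the elements of a matroid carry $k$ labelings by abelian groups, let $F_i$ be a finite set of forbidden sums for the $i$th labeling, and put $m=\prod_i(|F_i|+1)$. We prove that if some base avoids all forbidden sums, then such a base lies within $m^{O(1)}$ exchanges of any given base. This resolves the multi-labeled proximity conjecture of Garamv\"olgyi, Mizutani, Oki, Schwarcz, and Yamaguchi with the bound $2^{O(k)}$, against their lower bound $2^k-1$. For arbitrary costs, we show that a min-cost avoiding base lies within $m^{O(\log\log m)}$ exchanges of any min-cost base. This extends the weighted proximity theorem of Liu, Oki, and Xu from one labeling to any number of labelings, with a weaker bound. For matroids representable over $\C$ we obtain the optimal bound $m-1$, with costs. Whether $m-1$ suffices for every matroid remains open.
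\end{abstract}

\section{Introduction}

Let $M$ be a matroid on a finite set $E$. For $i\in[k]$, let $G_i$ be an abelian group, $\ell_i\colon E\to G_i$ a labeling, and $F_i\subseteq G_i$ a finite set. A base $B$ is \emph{avoiding} if $\ell_i(B):=\sum_{e\in B}\ell_i(e)\notin F_i$ for every $i$. The \emph{distance} between two bases is $d(A,B):=|A\setminus B|$. Given costs $c\colon E\to\R$, a \emph{min-cost avoiding base} is a cheapest base among the avoiding ones. We study how far one has to move from a min-cost base to reach a min-cost avoiding base, and we look for a bound that depends neither on the matroid nor on the groups.

The case $k=1$ is settled. Liu and Xu~\cite{LX} raised the question for a prescribed sum in a finite group, and H\"orsch, Imolay, Mizutani, Oki, and Schwarcz~\cite{HIMOS} conjectured the bound $|F_1|$ in general. After partial results in~\cite{LX,HIMOS,GMOSY}, Liu, Oki, and Xu~\cite{LOX} proved this bound for all matroids and all costs.

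Much less is known for several labelings. Garamv\"olgyi, Mizutani, Oki, Schwarcz, and Yamaguchi~\cite{GMOSY} posed the \emph{multi-labeled proximity conjecture}: if $c\equiv0$ and every $F_i$ is a singleton, the distance is bounded by a computable function $d(k)$. They showed that $d(k)\ge2^k-1$ is necessary and that $d(2)=3$ suffices. They also verified the conjecture for sparse paving matroids, for matroids representable over a fixed finite field, and, with the bound $\lfloor(e-\frac12)k!\rfloor-1$, for subsequence-interchangeably base orderable matroids. As reported in~\cite{LOX}, Chen obtained a sharp unweighted bound for representable matroids. The conjecture for arbitrary matroids is left open in~\cite{LOX}.

We prove the conjecture, and we prove it with costs as well. Below, $\log$ denotes the binary logarithm.

\begin{theorem}[Proximity]\label{thm:main}
There is an absolute constant $\beta$ with the following property. Let $M$, $\ell_i$, and $F_i$ be as above, let $m:=\prod_{i=1}^k(|F_i|+1)$, and suppose that an avoiding base exists.
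\begin{enumerate}
\item[(a)] Every base is within distance $m^\beta$ of an avoiding base.
\item[(b)] For every $c\colon E\to\R$, every min-cost base is within distance $m^{\beta\log\log(m+2)}$ of a min-cost avoiding base.
\item[(c)] If $M$ is representable over $\C$, then (b) holds with the bound $m-1$.
\end{enumerate}
\end{theorem}

For singletons we have $m=2^k$. Thus the least valid $d(k)$ is $2^{\Theta(k)}$, and $2^{O(k\log k)}$ exchanges suffice with costs. For every fixed $m$, enumerating the bases near a greedy optimum finds a min-cost avoiding base with polynomially many independence queries.

No bound below $m-1$ is possible, whatever the sizes $|F_i|$ are. Take $m-1$ parallel pairs $\{a,b\}$ in direct sum and put $q_i:=\prod_{j\le i}(|F_j|+1)$, with $q_0=1$. In $G_i=\Z_{q_i}$, label every $a$ by $1$ and every $b$ by $0$, and forbid the nonzero multiples of $q_{i-1}$. A base with $t$ elements of type $a$ is avoiding exactly when $m$ divides $t$, that is, when $t=0$.

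We expect that $m-1$ is the right bound for all matroids and costs, but we do not prove this. In particular, for $k=1$ the theorem of~\cite{LOX} is sharper than (a) and (b). Our constant $\beta$ is large and has not been optimized. We know Chen's work only through its description in~\cite{LOX}, so the short proof of (c) may overlap with it.

\subsection{Techniques}

The proof in~\cite{LOX} bounds the distance by counting the label sums of cheap bases. With several labelings, infinitely many tuples of sums can be forbidden, so we count characters instead. Characters are used in a similar way for coverings of abelian groups by cosets; see, e.g.,~\cite{Sze}. An \emph{exponential sum with $m$ terms} is a set function
\[
\phi(X)=\sum_{j=1}^m\alpha_j\prod_{e\in X}z_{e,j},\qquad \alpha_j\in\C,\quad z_{e,j}\in\C^\times .
\]
A base $X$ is \emph{feasible} if $\phi(X)\ne0$. Theorem~\ref{thm:main} is a consequence of the following statement.

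\begin{theorem}\label{thm:sums}
Parts (a), (b), and (c) of Theorem~\ref{thm:main} hold with ``feasible'' in place of ``avoiding,'' for every exponential sum with at most $m$ terms that has a feasible base.
\end{theorem}

\paragraph{The unweighted bound.}
As in~\cite{LX,LOX}, we reduce to a matroid in which the feasible base is unique. Informally, two terms of $\phi$ are close if the level sets of their ratio almost split the matroid into a direct sum. Suppose that a cluster $C$ of close terms is far from all other terms. We then find a family of bases on which the terms in $C$ have a constant nonzero sum, and an affine combination of these bases on which every other term vanishes. This produces a second feasible base. Hence all terms form a single cluster, and that forces the rank to be small. The affine combination is the main step. It is built by an augmenting-path argument in which linear dependencies among the vectors $(z_{e,j})_j$ take the place of a representation of $M$.

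\paragraph{Costs.}
We first round the costs so that the optimal bases vary widely, at the price of a logarithmic factor. We then run the same argument, using the theorem for half as many terms. The logarithmic factors from the $O(\log m)$ levels of recursion account for the exponent $\log\log m$.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and contains the reductions. Section~\ref{sec:ann} constructs the affine combination. Section~\ref{sec:prox} proves Theorem~\ref{thm:sums}.

\section{Preliminaries}\label{sec:prelim}

Our matroid terminology is that of~\cite{Oxl}, and $r(\cdot)$ is the rank function. For a base $X$ and $T\subseteq E$, the \emph{slack} of $T$ is $\slk_X(T):=r(T)-|X\cap T|$. Submodularity gives
\begin{equation}\label{eq:sub}
\slk_X(T\cap T')+\slk_X(T\cup T')\le\slk_X(T)+\slk_X(T').
\end{equation}
The set $T$ is \emph{tight} for $X$ if its slack is zero, or equivalently, if it contains the fundamental circuit of each $f\in T\setminus X$. The bases for which $T$ is tight are the bases of $M|T\oplus M/T$. A \emph{face} of $M$ is a matroid obtained by repeating this operation. For example, the min-cost bases form a face in which every level set of the cost is a separator.

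The \emph{connectivity} of $S\subseteq E$ is
\[
\lambda_M(S):=r(S)+r(E\setminus S)-r(E)=\max_{X,Y\text{ bases}}\bigl(|X\cap S|-|Y\cap S|\bigr),
\]
and $S$ is a \emph{separator} if $\lambda_M(S)=0$. Connectivities do not increase on passing to a face. The slacks for $X$ do not increase on passing to a face containing $X$, contracting elements of $X$, or deleting elements outside $X$. The \emph{greedy base} of a linear order on $E$ consists of the elements not spanned by their predecessors. Every prefix of the order is tight for it.

We often fix a partition of $E$ into $N$ \emph{cells}. The \emph{signature} of $X$ is $\sig(X):=(|X\cap P|)_P$, and $\one_P$ is the unit vector of the cell $P$. A \emph{slice} is the nonempty family of all bases with a given signature. When the cells are ordered, a \emph{prefix} is a union of initial cells. The \emph{exchange digraph} of a base $X$ has the cells as vertices, with an arc $P\to P'$ whenever $X-e+f$ is a base for some $e\in X\cap P$ and $f\in P'\setminus X$. Loops are allowed. The next lemma is standard in matroid intersection.

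\begin{lemma}\label{lem:digraph}
Consider the exchange digraph of a base $X$.
\begin{enumerate}
\item[(a)] A union of cells is tight for $X$ if and only if no arc enters it.
\item[(b)] If $P'\neq P$ is reachable from $P$, then some base within distance $N$ of $X$ has signature $\sig(X)-\one_P+\one_{P'}$. If there is a directed cycle or a loop, then the slice of $X$ contains another base.
\item[(c)] Let $s$ be the signature of a base. From each cell $P$ with $|X\cap P|>s_P$ one can reach a cell $P'$ with $|X\cap P'|<s_{P'}$. Hence some base with signature $s$ is within distance $N\|\sig(X)-s\|_1$ of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) restates the definition. The exchanges along a shortest path or cycle form the unique perfect matching of single exchanges on the elements involved. They can therefore be performed together~\cite[Theorem~39.13]{Sch}, which gives (b). For (c), let $U$ be the union of the cells reachable from $P$. Its complement is tight by (a), so no base has fewer elements in $U$ than $X$ has. This yields $P'$, and iterating (b) gives the last assertion.
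\end{proof}

We also use \emph{downsizing} (see, e.g.,~\cite{ERW}), which follows from the augmentation axiom. If $(X\setminus X_1)\cup Y_1$ is a base, where $X_1\subseteq X$ and $Y_1\cap X=\emptyset$, then every subset of $X_1$ can be exchanged in $X$ with some subset of $Y_1$, and vice versa. The following is the additive form of the Chernoff bounds for swap rounding.

\begin{theorem}[Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ}]\label{thm:round}
Let $x$ be a point of the base polytope of a matroid with at most $n$ elements. There is a random base $X$ such that, for all $S\subseteq E$ and $t>0$,
\[
\Pr\bigl[\,\bigl||X\cap S|-x(S)\bigr|\ge t\,\bigr]\le2\exp(-t^2/3n).
\]
\end{theorem}

We multiply vectors coordinatewise and write $z_e:=(z_{e,j})_{j\in[m]}$ and $z^X:=\prod_{e\in X}z_e$. Thus $\phi(X)$ is a linear functional of $z^X$, and we denote this functional by $\phi$ too. For $C\subseteq[m]$, the sum of the terms indexed by $C$ is $\phi_C$.

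\begin{lemma}\label{lem:cube}
Let $g_1,\dots,g_m\in(\C^\times)^m$. If $\psi$ is a linear functional on $\C^m$ and $\psi(u)\ne0$, then $\psi(u\prod_{j\in I}g_j)\ne0$ for some nonempty $I\subseteq[m]$.
\end{lemma}
\begin{proof}
Expand the identity $u\prod_{j=1}^m(1-g_j/g_{j,j})=0$ and apply $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:sums}]
Fix a min-cost avoiding base $B$. The homomorphisms $\chi\colon G_i\to\C^\times$ separate the points of $G_i$. So the maps $\chi\mapsto\chi(g)$, for $g\in F_i\cup\{\ell_i(B)\}$, are distinct characters of the dual group, and hence linearly independent. It follows that some linear combination $\psi_i$ of $|F_i|+1$ homomorphisms vanishes on $F_i$ but not at $\ell_i(B)$. Now $\phi(X):=\prod_i\psi_i(\ell_i(X))$ is an exponential sum with $m$ terms. Every feasible base is avoiding, and $B$ is feasible. Hence every min-cost feasible base is a min-cost avoiding base.
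\end{proof}

A feasible base $B$ is \emph{isolated} for a cost function if all other feasible bases cost strictly more. To prove Theorem~\ref{thm:sums}, we use the reduction of~\cite{LX,LOX}. Given a min-cost base $A$, choose a min-cost feasible base $B$ nearest to it. Contract $A\cap B$, absorbing $z^{A\cap B}$ into the coefficients, and delete $E\setminus(A\cup B)$. Every other base of this minor is nearer to $A$ than $B$ is. So it suffices to bound the rank $r$ of $M$ under the assumption
\begin{equation}\label{eq:block}
E=A\mathbin{\dot\cup}B,\qquad A\text{ is a min-cost base},\qquad B\text{ is isolated for }c.
\end{equation}

From now on, $n\ge2$ is an upper bound on $|E|$ and $\eta:=\sqrt{n\ln n}$. For $m\ge2$, we write $O^*(\eta)$ for a quantity of absolute value at most $m^\kappa\eta$, where $\kappa$ is an absolute constant that may change between occurrences.

\section{Annihilation on a Slice}\label{sec:ann}

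Throughout this section, $m\ge2$ and $E$ is partitioned into at most $m^2$ ordered cells. We are given a set $J$ with $|J|<m$ and vectors $y_e\in(\C^\times)^J$ for $e\in E$. An \emph{affine combination} has complex coefficients summing to $1$.

Call $K\subseteq E$ \emph{affine} if, for each cell $P$, it contains every $e\in P$ such that $y_e$ is in the affine hull of $\{y_f:f\in K\cap P\}$. The affine sets are the flats of a matroid of rank at most $m^3$, whose rank function we denote by $\dim$. In particular, there are at most $(n+1)^{m^3}$ of them.

Call $K$ \emph{closed} for a base $X$ if $E\setminus K$ is tight for $X$. Equivalently, whenever $e\in X\cap K$ and $X-e+f$ is a base, we have $f\in K$. Unions and intersections of closed sets are closed.

\subsection{Substituting one element}

\begin{lemma}\label{lem:subst}
Let $X$ be a base, let $e\in X$, and let $K$ be the smallest affine set that contains $e$ and is closed for $X$. If $f\in K$ is in the cell of $e$, then $y^Xy_f/y_e$ is an affine combination of vectors $y^Y$, where each $Y$ is in the slice of $X$ and satisfies $Y\setminus K=X\setminus K$ and $d(X,Y)\le m^3$.
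\end{lemma}
\begin{proof}
For $e'\in X$, let $\Gamma(e'):=\{f\notin X:X-e'+f\text{ is a base}\}$. Let $K_0$ be the affine set generated by $e$. As long as some $e_i\in X\cap K_{i-1}$ has $\Gamma(e_i)\not\subseteq K_{i-1}$, let $K_i$ be the affine set generated by $K_{i-1}\cup\Gamma(e_i)$. The $e_i$ are distinct, and the process reaches $K$ in at most $m^3$ steps.

Write $P(f)$ for the cell of $f$. We show by induction on $i$ that, for every $f\in K_i$, the vector $y^Xy_f/y_e$ is an affine combination of vectors $y^Y$ for bases $Y$ with
\[
X\setminus\{e_1,\dots,e_i\}\subseteq Y\subseteq X\cup K,\qquad \sig(Y)=\sig(X)-\one_{P(e)}+\one_{P(f)}.
\]
For $i=0$, take $Y=X$. The property is preserved by affine combinations of vectors $y_f$ within one cell, so for $i\geq1$ it is enough to treat $f\in\Gamma(e_i)\setminus K_{i-1}$.

Take the combination already obtained for $e_i\in K_{i-1}$, and let $Y$ be one of its bases. The fundamental circuit of $f$ with respect to $X$ contains $e_i$ and none of $e_1,\dots,e_{i-1}$. It is therefore contained in $Y+f$, and $Y-e_i+f$ is a base. Multiplying the combination by $y_f/y_{e_i}$ completes the induction.
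\end{proof}

\subsection{Annihilating all coordinates}

\begin{theorem}\label{thm:ann}
There is $\Delta=O^*(\eta)$, depending only on $m$ and $n$, with the following property. Let $\Sigma$ be a slice for whose bases every prefix has slack at most $m^3$. For $j\in J$, let $S_j$ be a union of level sets of $e\mapsto y_{e,j}$. Suppose that $A_1,A_2\in\Sigma$ satisfy
\[
\bigl||A_1\cap S_j|-|A_2\cap S_j|\bigr|\ge|J|\Delta\qquad\text{for all }j\in J.
\]
Then $0$ is an affine combination of the vectors $y^X$, $X\in\Sigma$.
\end{theorem}
\begin{proof}
We use induction on $|J|$, the case $J=\emptyset$ being trivial. Put $\rho:=4m^5+1$ and $\rho':=m(\rho+m^4)+1$. We take $\Delta\ge\rho$ and fix it at the end. None of the $O^*(\eta)$ estimates below depends on $\Delta$.

\smallskip\noindent\emph{Step 1: normalization.}
Give two elements the same \emph{color} if they lie in the same cell and have the same vector. Consider the sets that have as many elements of each color as some base. By Lemma~\ref{lem:digraph}(b),(c), applied to the color classes, they satisfy the base exchange axiom. (This is Helgason's construction of a matroid from a polymatroid~\cite{Hel}.) Passing to this matroid changes neither the hypotheses nor the set $\{y^X:X\in\Sigma\}$.

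We can now choose $A_1$ and $A_2$ to be nested within each color class. After contracting $A_1\cap A_2$ and deleting the elements outside $A_1\cup A_2$, we may assume that $E=A_1\mathbin{\dot\cup}A_2$ and that no color occurs in both bases.

\begin{claimA}
Among any $\rho$ elements of a base $X\in\Sigma$ there is an $e$ such that $X-e+f\in\Sigma$ for some $f$ with $y_f\ne y_e$.
\end{claimA}

Fix a cell $P$, and let $T^-$ and $T$ be the prefixes ending just before $P$ and at $P$. Let $Z$ consist of those $e\in X\cap P\cap A_1$ that cannot be exchanged in $X$ for an element of $P\cap A_2$. Then $X\setminus Z$ spans $P\cap A_2$. Hence the set $W:=(X\setminus Z)\cup T^-\cup(P\cap A_2)$ satisfies
\[
r(W)\le r(E)-|Z|+\slk_X(T^-).
\]
On the other hand, $W$ contains $(X\setminus T)\cup(A_2\cap T)$, so $r(W)\ge r(E)-\slk_{A_2}(T)$. Therefore $|Z|\le2m^3$. The same holds with $A_1$ and $A_2$ interchanged. Summing over the cells gives at most $4m^5$ exceptional elements, which proves Claim~A.

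\smallskip\noindent\emph{Step 2: a minimal closed set.}
Apply Theorem~\ref{thm:round} to the midpoint of $A_1$ and $A_2$, with a union bound over all affine sets. The cells are affine, so the resulting base has almost the right signature, and we correct it by Lemma~\ref{lem:digraph}(c). This gives $X_0\in\Sigma$ such that
\begin{equation}\label{eq:half}
|K'|-2|X_0\cap K'|=O^*(\eta)\qquad\text{for every affine set }K'.
\end{equation}
Choose $X_1\in\Sigma$ and an affine set $K$ closed for $X_1$ such that
\[
|X_1\cap K|\ge\rho,\qquad d(X_0,X_1)\le(m^3-\dim K)\,m^4,
\]
with $\dim K$ as small as possible. The pair $X_0,E$ qualifies because $r(E)\ge\Delta\ge\rho$. Let
\[
\mathcal N:=\{X\in\Sigma: X\setminus K=X_1\setminus K,\ d(X,X_1)\le m^4\}.
\]
The set $K$ is closed for every $X\in\mathcal N$. By minimality, an affine set $K'\subsetneq K$ that is closed for some $X\in\mathcal N$ has $|X\cap K'|<\rho$. We call the elements of $X$ that lie in such a set $K'$ \emph{bad} for $X$. If $K'$ is any affine set closed for $X\in\mathcal N$, then \eqref{eq:half} gives
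\begin{equation}\label{eq:lowslack}
\slk_{A_1}(E\setminus K')+\slk_{A_2}(E\setminus K')=|K'|-2|X\cap K'|=O^*(\eta).
\end{equation}

\smallskip\noindent\emph{Step 3: annihilating some coordinates.}

\begin{claimB}
There are a base $X\in\Sigma$, a set $L$ closed for $X$, and a nonempty set $J_0\subseteq J$ such that:
\begin{enumerate}
\item[(i)] $E\setminus L$ has slack $O^*(\eta)$ for both $A_1$ and $A_2$;
\item[(ii)] some affine combination $u$ of vectors $y^Y$, with $Y\in\Sigma$ and $Y\setminus L=X\setminus L$, vanishes on $J_0$;
\item[(iii)] for every cell $P$, either $|X\cap L\cap P|<\rho'$, or $y_{e,j}$ is constant on $L\cap P$ for each $j\in J\setminus J_0$.
\end{enumerate}
\end{claimB}

Observe first that if $L$ is closed for $X$ and $|X\cap L|\ge\rho$, then (ii) holds for some singleton $J_0=\{j\}$. Indeed, Claim~A gives an exchange inside $L$ that changes some coordinate $j$ of $y^X$, and an affine combination of two distinct numbers can be made zero.

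Suppose that some $X\in\mathcal N$ has at least $\rho$ bad elements. Adding sets one at a time, we obtain a union $L$ of at most $\rho$ affine sets, each closed for $X$, with $\rho\le|X\cap L|<2\rho\le\rho'$. Then (i) follows from \eqref{eq:sub} and \eqref{eq:lowslack}, (ii) follows from the observation, and (iii) is immediate.

Otherwise, put $X:=X_1$ and $L:=K$, so that (i) is \eqref{eq:lowslack}. Call a cell $P$ \emph{large} if $|X_1\cap K\cap P|\ge\rho'$. Let $J_1$ be the set of those $j$ for which $y_{e,j}$ is nonconstant on $K\cap P$ for some large $P$. If $J_1=\emptyset$, then (iii) holds for any $J_0$, and the observation finishes the proof. So assume $J_1\ne\emptyset$ and put $J_0:=J_1$. Only (ii) remains to be shown.

Starting from $u=y^{X_1}$, we treat the coordinates in $J_0$ one by one. After $i$ steps, $u$ vanishes on the first $i$ of them and is an affine combination of vectors $y^Y$ with $Y\in\mathcal N$ and $d(Y,X_1)\le im^3$. Since $u\in\C^J$, at most $|J|+1\le m$ such bases $Y$ are needed.

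Let $j$ be the next coordinate, and let $P$ be a large cell witnessing $j\in J_1$. Each of the bases $Y$ omits at most $m^4$ elements of $X_1$ and has fewer than $\rho$ bad elements. By the choice of $\rho'$, some $e\in X_1\cap K\cap P$ belongs to all of them and is bad for none. For each $Y$, the smallest affine set containing $e$ and closed for $Y$ is then $K$ itself.

Choose an affine combination $v$ of the vectors $y_f$, $f\in K\cap P$, with $v_j=0$. Applying Lemma~\ref{lem:subst} to each $Y$ shows that $uv/y_e$ has the form required after $i+1$ steps. This proves Claim~B.

\smallskip\noindent\emph{Step 4: the remaining coordinates.}
Let $M':=M\backslash L$, with cells $P\setminus L$, and let $\Sigma'$ be the slice of its base $X\setminus L$. For every prefix $T$, inequality \eqref{eq:sub} and (i) give
\[
\slk_X(T\setminus L)\le m^3,\qquad \slk_{A_i}(T\setminus L)=O^*(\eta)\quad(i=1,2).
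\]
The first bound is the slack hypothesis for $\Sigma'$. Together, the two bounds show that the signatures of $A_i\setminus L$ and $X\setminus L$ differ by $O^*(\eta)$. Since $A_i$ and $X$ have the same signature, so do those of $A_i\cap L$ and $X\cap L$.

Extend $A_i\setminus L$ to a base of $M'$ and apply Lemma~\ref{lem:digraph}(c). We obtain $A_i'\in\Sigma'$ that differs from $A_i\setminus L$ in $O^*(\eta)$ elements.

Let $j\in J\setminus J_0$. By (iii), for each cell $P$, either both $A_1$ and $A_2$ have $O^*(\eta)$ elements in $L\cap P$, or $S_j$ contains all or none of $L\cap P$. In both cases $P$ contributes $O^*(\eta)$ to $|A_1\cap S_j\cap L|-|A_2\cap S_j\cap L|$. Consequently,
\[
\bigl||A'_1\cap S_j|-|A'_2\cap S_j|\bigr|\ge|J|\Delta-O^*(\eta)\ge(|J|-1)\Delta,
\]
where we now fix $\Delta$ to be at least this last error term.

By induction, some affine combination $u'$ of the vectors $y^{Y'}$, $Y'\in\Sigma'$, vanishes on $J\setminus J_0$. As $E\setminus L$ is tight, $(Y\cap L)\cup Y'\in\Sigma$ for every $Y$ in (ii) and every $Y'\in\Sigma'$. Hence $uu'/y^{X\setminus L}=0$ is the desired affine combination.
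\end{proof}

\section{Proximity Theorem}\label{sec:prox}

In Sections~\ref{sec:split}--\ref{sec:cluster}, $\phi$ has $m\ge2$ terms, $w\colon E\to\R$ is a cost function, and $M_0$ is the face formed by the $w$-optimal bases.

For a nonempty set $C\subseteq[m]$, the \emph{$C$-cells} are the classes of elements that agree in $w(e)$ and in all ratios $z_{e,j}/z_{e,i}$ with $i,j\in C$. We fix an order of the $C$-cells along which $w$ is nondecreasing. Dividing each $z_e$ by the scalar $z_{e,i}$, for one fixed $i\in C$, does not affect whether $\phi$ or $\phi_C$ vanishes on a base. When working with one set $C$, we may thus assume that $z_{e,i}=1$ and that $z_e|_C$ is a constant vector $u_P$ on each $C$-cell $P$.

\subsection{Splitting along a partition}\label{sec:split}

The choice made in the next proof is modeled on the double greedy algorithm of~\cite{BFNS}.

\begin{lemma}\label{lem:split}
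Suppose that every union of cells of a partition of $E$ has connectivity at most $\lambda$ in a matroid $M$. Then $M$ has a face in which every cell is a separator and whose greedy base, for every linear order on $E$, is within distance $4\lambda$ of the greedy base of $M$.
\end{lemma}
\begin{proof}
First consider a single set $S$. The greedy base of $M|S\oplus M|(E\setminus S)$ has $r(E)+\lambda_M(S)$ elements. It contains the greedy bases of both $M$ and $M|S\oplus M/S$, because its closure operator is contained in theirs. These two bases are therefore within distance $\lambda_M(S)$.

We process the cells one at a time, placing each in one of two sets $T,T'$, both initially empty. The unprocessed elements carry the summand $M':=M/T\backslash T'$ of the current face. For the next cell $P$, we either make $P$ tight and add it to $T$, or make its complement tight and add $P$ to $T'$. Either choice turns $P$ into a separator and moves every greedy base by at most
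\[
\lambda_{M'}(P)=\bigl[r(T\cup P)-r(T)\bigr]-\bigl[r(E\setminus T')-r(E\setminus(T'\cup P))\bigr].
\]
Put $a:=\lambda_M(T\cup P)-\lambda_M(T)$ and $a':=\lambda_M(T'\cup P)-\lambda_M(T')$. Submodularity yields
\[
a+a'-\lambda_{M'}(P)=\bigl[r(T'\cup P)-r(T')\bigr]-\bigl[r(E\setminus T)-r(E\setminus(T\cup P))\bigr]\ge0.
\]
Add $P$ to $T$ if $a\ge a'$, and to $T'$ otherwise. Then $\lambda_M(T)+\lambda_M(T')$ grows by at least $\lambda_{M'}(P)/2$. This sum starts at $0$ and never exceeds $2\lambda$, so the total movement is at most $4\lambda$.
\end{proof}

For $i,j\in[m]$, let $\lambda_{ij}$ be the largest connectivity in $M_0$ of a union of level sets of $e\mapsto z_{e,j}/z_{e,i}$. Let $\omega(C)$ be the minimum weight of a spanning tree on $C$ under the edge weights $\lambda_{ij}$.

\begin{lemma}\label{lem:near}
Let $C\subseteq[m]$ be nonempty.
\begin{enumerate}
\item[(a)] $M_0$ has a face $M_C$ in which all $C$-cells are separators, such that every base of $M_0$ is within distance $4\omega(C)$ of a base of $M_C$.
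\item[(b)] For any order of the $C$-cells, every base of $M_0$ is within distance $8\omega(C)$ of a base of $M_0$ for which all prefixes are tight in $M_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:split} successively to the level sets of the ratios along the edges of a minimum spanning tree. In the resulting face $M_C$, each $C$-cell is an intersection of separators. For every linear order, the greedy bases of $M_0$ and $M_C$ are within distance $4\omega(C)$. Since every base is greedy for some order, (a) follows.

For (b), let $Y$ be a base of $M_C$. List the cells in the given order, with the elements of $Y$ first in each cell. The greedy base of $M_C$ is then $Y$, and the greedy base of $M_0$ is tight on all prefixes. Combine this with (a).
\end{proof}

\subsection{Extremal slices}

Suppose that $\phi_C$ is nonzero on some base. Among the $w$-cheapest such bases, let $s$ be the lexicographically largest signature with respect to the $C$-cells. Its slice $\Sigma_C$ is the \emph{extremal slice} of $C$. With our normalization, $z^X|_C$ and $w(X)$ are constant on $\Sigma_C$.

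Call $\one_P-\one_{P'}$ \emph{improving} if $P$ precedes $P'$. By the choice of $s$:
\begin{equation}\label{eq:ext}
\text{$\phi_C$ vanishes on every base whose signature is $s$ plus a nonempty sum of improving vectors.}
\end{equation}

\begin{lemma}\label{lem:extremal}
Fix $X\in\Sigma_C$ and consider the strong components of its exchange digraph on the $C$-cells.
\begin{enumerate}
\item[(a)] Every component has at most $m$ cells, and fewer than $m$ components have more than one cell.
\item[(b)] The cells can be reordered so that the components are consecutive intervals, every prefix ending at the end of a component is tight for $X$, and every prefix has slack less than $m^3$.
\item[(c)] Every base for which all prefixes of this new order are tight is within distance $m^7$ of $\Sigma_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the components so that all arcs between them point forward, and keep the original order inside each component. By Lemma~\ref{lem:digraph}(a), the prefixes ending at the ends of components are tight. They define a face $M'$ that contains $\Sigma_C$ and is a direct sum over the components.

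(a) If a component has more than $m$ cells, its vectors $u_P^{-1}$ are linearly dependent. So some $u_P^{-1}$ is a linear combination of the vectors $u_{P'}^{-1}$ of later cells $P'$ in the component. Then $z^X|_C$ is a linear combination of the vectors $z^X|_C\,u_P/u_{P'}$. By Lemma~\ref{lem:digraph}(b), each of these comes from a base with signature $s+\one_P-\one_{P'}$. This contradicts \eqref{eq:ext}.

A component with more than one cell contains an arc from a later cell to an earlier one, and hence an improving exchange. Exchanges in different summands of $M'$ can be performed together. If there were $m$ such components, Lemma~\ref{lem:cube} would contradict \eqref{eq:ext}.

(b) Suppose that a prefix $T$ ends inside a component with union $Q$ and has slack at least $m^3$. In the summand on $Q$, we can exchange $m^3$ elements of $X\cap Q\setminus T$ for elements of $Q\cap T$. Downsizing twice, we find cells $P\subseteq Q\cap T$ and $P'\subseteq Q\setminus T$ such that $m$ elements of $P'$ can be exchanged for elements of $P$. Downsizing again, $s+t(\one_P-\one_{P'})$ is the signature of a base for every $t\in[m]$. Lemma~\ref{lem:cube}, with all $g_j$ equal, contradicts \eqref{eq:ext}.

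(c) Merge all cells that form one-cell components into a single cell. They are separators of $M'$, so $\Sigma_C$ is still a slice of $M'$, now with at most $m^2$ cells. A base as in (c) belongs to $M'$, and its signature differs from that of $X$ by less than $m^3$ in each coordinate. Apply Lemma~\ref{lem:digraph}(c) in $M'$.
\end{proof}

\begin{lemma}\label{lem:far}
There is $D=O^*(\eta)$, depending only on $m$ and $n$, with the following property. Let $i\in C\subsetneq[m]$, and suppose that every base of $M_0$ is within distance $\delta$ of $\Sigma_C$. If $\lambda_{ij}\ge2\delta+D$ for all $j\notin C$, then $\Sigma_C$ contains at least two feasible bases.
\end{lemma}
\begin{proof}
Normalize so that $z_{e,i}=1$, and put $J:=[m]\setminus C$ and $y_e:=z_e|_J$. For each $j\in J$, the hypothesis gives a union $S_j$ of level sets of $y_{e,j}$ and two bases in $\Sigma_C$ whose intersections with $S_j$ differ in size by at least $D$.

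Use the face $M'$ and the merged partition from the preceding proof. Put the merged cell first and the other cells in their new order. In $M'$, every prefix has slack less than $m^3$ for the bases in $\Sigma_C$.

Let $B$ be any base. It suffices to find a feasible base in $\Sigma_C$ other than $B$. Choose an element $e_0\notin B$ that belongs to some base in $\Sigma_C$, and let $\Sigma$ consist of the bases in $\Sigma_C$ containing $e_0$. By Lemma~\ref{lem:digraph}(c), with $e_0$ as an additional cell, every base in $\Sigma_C$ is within distance $2(m^2+1)$ of $\Sigma$. So there are $X_j,Y_j\in\Sigma$ with
\[
|X_j\cap S_j|-|Y_j\cap S_j|\ge D':=D-4(m^2+1).
\]

We need one pair of bases that works for all $j$. Fix $A_1\in\Sigma$, choose independent uniform numbers $t_j\in[0,1]$, and let $x$ be the average over $j\in J$ of the points $t_jX_j+(1-t_j)Y_j$, identifying bases with their incidence vectors. As a function of $t_j$, the value $x(S_j)$ has slope at least $D'/m$. It is thus within $D'/2m^2$ of $|A_1\cap S_j|$ with probability at most $1/m$. Since $|J|<m$, for some choice of the $t_j$ this happens for no $j$.

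Round this point $x$ in $M'/e_0$ by Theorem~\ref{thm:round}, controlling the sets $S_j$ and the cells, and correct the signature by Lemma~\ref{lem:digraph}(c). We obtain $A_2\in\Sigma$ with
\[
\bigl||A_1\cap S_j|-|A_2\cap S_j|\bigr|\ge D'/2m^2-O^*(\eta)\ge m\Delta\qquad(j\in J),
\]
for a suitable $D=O^*(\eta)$. Theorem~\ref{thm:ann}, applied in $M'/e_0$, gives an affine combination $u$ of the vectors $z^X$, $X\in\Sigma$, that vanishes on $J$. All these vectors agree on $C$, so $\phi(u)=\phi_C(A_1)\ne0$. Hence some base in $\Sigma$ is feasible, and it differs from $B$.
\end{proof}

\subsection{Clustering the terms}\label{sec:cluster}

Let $B$ be isolated for $w$. Call $\phi$ \emph{irredundant} if, for every nonempty $C\subsetneq[m]$, the sum $\phi_C$ is nonzero on some base of cost at most $w(B)$. If this fails for $C$, we can delete the terms in $C$, and $B$ remains isolated. If $\phi$ is irredundant, then every $\Sigma_C$ exists and has cost at most $w(B)$, so it contains at most one feasible base.

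\begin{lemma}\label{lem:cluster}
Let $B$ be isolated for $w$, let $\phi$ be irredundant, and let $\gamma\geq0$. Suppose that, for every nonempty $C$ with $|C|\le m/2$, every base of $M_0$ is within distance $8\omega(C)+\gamma|C|^5$ of $\Sigma_C$. Then $\omega([m])\le(2\gamma+D)m^5$.
\end{lemma}
\begin{proof}
Put $\gamma':=2\gamma+D$. Starting from singletons, we maintain a partition of $[m]$ in which every class satisfies $\omega(C)\le\gamma'|C|^5$. If there are at least two classes, let $C$ be a smallest one. By Lemma~\ref{lem:far}, there are $i\in C$ and $j$ in another class $C'$ with $\lambda_{ij}\le16\omega(C)+\gamma'|C|^5$. Since $|C|\le|C'|$,
\[
\omega(C\cup C')\le\omega(C')+\omega(C)+\lambda_{ij}\le\gamma'\bigl(|C'|^5+18|C|^5\bigr)\le\gamma'\bigl(|C|+|C'|\bigr)^5 .
\]
We merge $C$ and $C'$ and continue until one class remains.
\end{proof}

\subsection{Proof of the unweighted bound}

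\begin{proof}[Proof of Theorem~\ref{thm:sums}(a)]
Assume \eqref{eq:block} with $c\equiv0$ and $r\ge1$. Take $w\equiv0$ and $n=2r$, so that $M_0=M$. After deleting terms, we may assume that $\phi$ is irredundant. At least two terms remain, since otherwise $A$ would be feasible too.

By Lemmas~\ref{lem:near}(b) and~\ref{lem:extremal}(c), every base is within distance $8\omega(C)+m^7$ of $\Sigma_C$, for every nonempty $C\subseteq[m]$. Lemma~\ref{lem:cluster}, with $\gamma=m^7$, gives $\omega([m])=O^*(\eta)$. All bases in $\Sigma_{[m]}$ are feasible, so $\Sigma_{[m]}=\{B\}$. Therefore
\[
r=d(A,B)\le8\omega([m])+m^7\le m^{O(1)}\sqrt{2r\ln(2r)},
\]
and hence $r\le m^{O(1)}$.
\end{proof}

\subsection{Proof of the weighted bound}

We first replace $c$ by a cost function whose optimal bases vary widely.

\begin{lemma}\label{lem:cost}
Assume \eqref{eq:block} with $r\ge1$, and put $t:=\lceil\log(2r)\rceil$. There is a cost function $w$ for which $B$ is isolated and which has optimal bases $X',X''$ with $|X''\cap B|-|X'\cap B|\ge r/t$.
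\end{lemma}
\begin{proof}
Sort $E$ by $c$, breaking ties in favor of $A$. For $l=0,\dots,t$, cut this list into consecutive blocks of size $2^l$, the last one possibly shorter. Inside each block, move the elements of $B$ in front of those of $A$, keeping the order otherwise. Let $X_l$ be the greedy base of the resulting order. Then $X_0=A$ and $X_t=B$, so some $l\ge1$ has $|X_l\cap B|-|X_{l-1}\cap B|\ge r/t$.

Each block at level $l$ consists of a block $H$ at level $l-1$ followed by a possibly empty block $H'$ at level $l-1$. Define
\[
w:=\min_Hc\ \text{ on }B\cap H,\qquad w:=\max_Hc\ \text{ on }(A\cap H)\cup(B\cap H'),\qquad w:=\max_{H'}c\ \text{ on }A\cap H'.
\]
This function is nondecreasing along the orders of both levels, so $X_{l-1}$ and $X_l$ are $w$-optimal. Moreover, $w\ge c$ on $A$ and $w\le c$ on $B$. Hence $w(X)-w(B)\ge c(X)-c(B)$ for every base $X$, and $B$ remains isolated.
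\end{proof}

Put $\tau(m):=m^{\beta\log\log(m+2)}$, where $\beta$ is large. Then $\tau(m)/m^5$ is nondecreasing. We prove Theorem~\ref{thm:sums}(b) by induction on $m$. The case $m=1$ is trivial, as every base is then feasible. So let $m\ge2$, put $h:=\lceil m/2\rceil$, and assume (b) for fewer than $m$ terms. The next lemma uses this assumption.

\begin{lemma}\label{lem:pairs}
Let $B$ be isolated for $w$, and let $X'$ be $w$-optimal. Any family of disjoint pairs $(a,b)$, with $a\in X'\setminus B$ and $b\in B\setminus X'$ in the same $[m]$-cell, has at most $2\tau(h)$ members.
\end{lemma}
\begin{proof}
Put $q:=\lfloor\tau(h)\rfloor+1$ and suppose that there are $2q-1$ such pairs. As $B$ is isolated, it is the only base in its slice with respect to the $[m]$-cells. By Lemma~\ref{lem:digraph}(b), its exchange digraph has no cycles or loops. Order the cells so that all arcs point forward, and within each cell list the elements outside $B$ first. Every initial segment of this list is tight for $B$, and each $a$ precedes its partner $b$.

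Let $T$ be the shortest initial segment containing $q$ of the elements $a$. At least $q$ of the elements $b$ lie outside $T$. Running the greedy algorithm with ties broken in favor of $X'$ shows that $M|T$ has a $w$-optimal base containing $X'\cap T$, and that $M/T$ has one contained in $X'\setminus T$. These bases have distance at least $q>\tau(h)$ from $B\cap T$ and $B\setminus T$, respectively.

Split $[m]$ into sets $C_1,C_2$ of size at most $h$. By induction, no exponential sum built from the coordinates in $C_1$ makes $B\cap T$ isolated in $M|T$. By linear duality, there is a vector
\[
u_1=z^{B\cap T}-\sum_Y\mu_Yz^Y
\]
vanishing on $C_1$, where $Y$ ranges over the bases of $M|T$ other than $B\cap T$ with $w(Y)\le w(B\cap T)$. In the same way, $M/T$ and $B\setminus T$ give a vector $u_2$ vanishing on $C_2$. Expanding $u_1u_2=0$ expresses $z^B$ as a linear combination of vectors $z^Y$ for bases $Y\ne B$ with $w(Y)\le w(B)$. Applying $\phi$ gives $\phi(B)=0$, a contradiction.
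\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}(b)]
Assume \eqref{eq:block} with $r\geq1$, put $n=2r$, and take $t,w,X',X''$ from Lemma~\ref{lem:cost}. We show that
\begin{equation}\label{eq:rec}
r/t\le514\,\tau(h)+O^*(\eta).
\end{equation}
The right-hand side is monotone in $m$, so we may delete terms until $\phi$ is irredundant for $w$. At least two terms remain: otherwise every base is feasible and $B$ is the only $w$-optimal base, whereas $X'\ne X''$.

Let $C$ be nonempty with $|C|\le m/2$. Define $w^*(e):=w(e)-\varepsilon(n+1)^{-i}$ on the $i$th $C$-cell. For small $\varepsilon>0$, this cost compares bases first by $w$ and then lexicographically by signature. Thus $\Sigma_C$ is exactly the family of $w^*$-cheapest bases on which $\phi_C$ is nonzero.

By Lemma~\ref{lem:near}(b), every base of $M_0$ is within distance $8\omega(C)$ of a $w^*$-optimal base. By induction, applied to $\phi_C$ and $w^*$, that base is within distance $\tau(|C|)\le(\tau(h)/h^5)|C|^5$ of $\Sigma_C$. Lemma~\ref{lem:cluster} now gives
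\[
\omega:=\omega([m])\le64\,\tau(h)+m^5D.
\]

By Lemma~\ref{lem:near}(a), we can move each of $X'$ and $X''$ by at most $4\omega$ into the face $M_{[m]}$. The new bases $Y',Y''$ are $w$-optimal, have the same signature, and satisfy $|Y''\cap B|-|Y'\cap B|\ge r/t-8\omega$. Equality of signatures implies that, in every $[m]$-cell $P$,
\[
|Y''\cap B\cap P|-|Y'\cap B\cap P|\le\min\bigl\{|P\cap B\setminus Y'|,\ |P\cap Y'\setminus B|\bigr\}.
\]
So there are at least $r/t-8\omega$ disjoint pairs as in Lemma~\ref{lem:pairs}, with $Y'$ in the role of $X'$. Hence $r/t\le8\omega+2\tau(h)$, which proves \eqref{eq:rec}.

One of the two terms on the right of \eqref{eq:rec} is at least $r/2t$. Therefore
\[
r\le m^{O(1)}\qquad\text{or}\qquad r=O\bigl(\tau(h)\log(2\tau(h))\bigr),
\]
with implied constants independent of $\beta$. Put $\Lambda:=\log(m+2)\ge2$. Since $h\le2m/3$, we have $\tau(m)/\tau(h)\ge(3/2)^{\beta\log\Lambda}\ge\Lambda^{\beta/2}$, while $\log(2\tau(h))\le1+\beta\Lambda^2$. For a sufficiently large absolute constant $\beta$, both alternatives give $r\le\tau(m)$.
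\end{proof}

\subsection{Matroids representable over the complex numbers}

\begin{proof}[Proof of Theorem~\ref{thm:sums}(c)]
Assume \eqref{eq:block} and suppose that $r\ge m$. Let $V$ be an $r\times E$ complex matrix representing $M$. For $b\in B$, let $v_b\in\ker V$ be supported on the fundamental circuit of $b$ with respect to $A$, with $v_b(b)=1$. Every element of this circuit has cost at most $c(b)$, because $A$ is optimal.

Choose a surjection $\pi\colon B\to[m]$, and define an $E\times B$ matrix by $U_{e,b}:=v_b(e)/z_{e,\pi(b)}$. For each $j\in[m]$, the matrix $V\operatorname{diag}(z_{e,j})_{e\in E}\,U$ has a zero column. Expanding its determinant by the Cauchy--Binet formula, multiplying by $\alpha_j$, and summing over $j$, we get
\[
\sum_{X\text{ a base}}\det(V_X)\det(U_X)\,\phi(X)=0.
\]
The term $X=B$ is nonzero, since $U_B$ is diagonal with nonzero diagonal entries. So the term of some feasible base $X\ne B$ is nonzero too. As $\det(U_X)\ne0$, this base is a transversal of the fundamental circuits above. Hence $c(X)\le c(B)$, contradicting the isolation of $B$.
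\end{proof}

\begin{thebibliography}{99}
\bibitem{BFNS} N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz. A tight linear time $(1/2)$-approximation for unconstrained submodular maximization. \emph{SIAM J. Comput.} 44 (2015).
\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. \emph{FOCS} 2010.
\bibitem{ERW} F.~Eisenbrand, L.~Rohwedder, and K.~W\k{e}grzycki. Sensitivity, proximity and FPT algorithms for exact matroid problems. arXiv:2404.03747.
\bibitem{GMOSY} D.~Garamv\"olgyi, R.~Mizutani, T.~Oki, T.~Schwarcz, and Y.~Yamaguchi. Towards the proximity conjecture on group-labeled matroids. \emph{ICALP} 2025. arXiv:2411.06771.
\bibitem{Hel} T.~Helgason. Aspects of the theory of hypermatroids. In \emph{Hypergraph Seminar}, Lecture Notes in Math. 411, Springer, 1974.
\bibitem{HIMOS} F.~H\"orsch, A.~Imolay, R.~Mizutani, T.~Oki, and T.~Schwarcz. Problems on group-labeled matroid bases. \emph{ICALP} 2024. arXiv:2402.16259.
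\bibitem{LOX} S.~Liu, T.~Oki, and C.~Xu. Proximity theorem and FPT algorithm for minimum group-labeled matroid bases. arXiv:2610.32798.
\bibitem{LX} S.~Liu and C.~Xu. On the congruency-constrained matroid base. arXiv:2311.11737.
\bibitem{Oxl} J.~Oxley. \emph{Matroid Theory}, 2nd edition. Oxford University Press, 2011.
\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Sze} B.~Szegedy. Coverings of abelian groups and vector spaces. \emph{J. Combin. Theory Ser. A} 114 (2007).
\end{thebibliography}

\end{document}
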